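\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[centering,margin=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{times}

\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title[Sensitivity in Coxeter groups]{On sensitivity and matching cuts in Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Huang, if a bipartite Cayley graph contains the hypercube $Q_d$, then any majority of its vertices induces a vertex of degree at least $\sqrt d$. Garc\'ia-Marco and Knauer showed that for the largest subcube this bound, rounded up, is attained in all products of Coxeter groups of types $\mathbf{A_n}$ and $\mathbf{I_2}(2k+1)$. They conjectured the same for every finite Coxeter group.

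First, we give a short proof of their theorem, including the size of the set attaining the bound. It rests on one lemma about matching cuts and one sign-reversing involution, and it needs no theory of Coxeter groups.

Second, we apply the same lemma to other cuts. This proves their conjecture, uniformly for all types, and recovers in a few lines their result that star graphs have sensitivity $1$.
\end{abstract}

\maketitle

\section{Introduction}

In his proof of the Sensitivity Conjecture, Huang~\cite{Huang} showed that among any $2^{d-1}+1$ vertices of the hypercube $Q_d$, one is adjacent to at least $\sqrt d$ of the others. Chung, F\"uredi, Graham, and Seymour~\cite{CFGS} had already found that many vertices inducing maximum degree at most $\lceil\sqrt d\rceil$. To ask the same question for a regular bipartite graph $G=(V,E)$, write $G[K]$ for the subgraph induced by $K\subseteq V$ and $\Delta$ for the maximum degree. Following~\cite{GK}, the \emph{sensitivity} $\sigma(G)$ is the least value of $\Delta(G[K])$ with $|K|>|V|/2$, and $\kappa(G)$ is the largest $d$ such that $G$ has a subgraph isomorphic to $Q_d$.

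Huang's bound was carried over to Cayley graphs of $\mathbb Z_2^n$ by Alon and Zheng~\cite{AZ} and, up to a constant factor, to those of all abelian groups by Potechin and Tsang~\cite{PT}. For general groups, Lehner and Verret~\cite{LV} showed that large degree does not force large sensitivity. Large subcubes still do: every bipartite Cayley graph has $\sigma(G)\geq\sqrt{\kappa(G)}$. The main result of Garc\'ia-Marco and Knauer on this inequality~\cite[Corollary~6.7]{GK} concerns the Cayley graph $G$ of a product of Coxeter groups
\[
W=\mathbf{I_2}(2k_1+1)\times\dots\times\mathbf{I_2}(2k_i+1)\times\mathbf{A_{n_1}}\times\dots\times\mathbf{A_{n_j}}.
\]
It states that $\sigma(G)=\lceil\sqrt{\kappa(G)}\rceil$, and that a set of $\frac{|W|}{2}+\prod_{\ell=1}^j\lceil\frac{n_\ell}{2}\rceil!$ vertices induces this degree. Their proof uses the structure of the weak order to embed $G$ into the Cartesian product of a cube and the graph of a parabolic quotient. It then transfers the partition of~\cite{CFGS} through a product inequality, and estimates the imbalance of the quotient by means of linear extensions and arc diagrams.

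\bigskip

In the first part of this paper we reprove that result (Theorem~\ref{thm:main}) by carrying out the construction of~\cite{CFGS} directly in $G$. Its degree bound uses only one property of a half-cube, namely that the edges leaving it form a matching. Hence other sets with this property can take the place of the half-cubes (Lemma~\ref{lem:frame}). In the symmetric group we use the sets ``$2i-1$ precedes $2i$'', and one involution gives the exact count (Lemma~\ref{lem:A}). The weak order, the embedding and the arc diagrams are no longer needed.

The closest earlier statement to Lemma~\ref{lem:frame} that we know is due to Hong, Wu, and Xia~\cite[Section~5]{HWX}. They lift the partition of~\cite{CFGS} to a Cartesian product of bipartite graphs, using one matching cut in each factor. Here many cuts cross each other inside a single factor, and no product structure is required.

\bigskip

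The second part concerns the conjecture that $\sigma(G)=\lceil\sqrt{\kappa(G)}\rceil$ for all finite Coxeter groups~\cite[Conjecture~6.10]{GK}. Beyond the above products, it was confirmed in~\cite{GK} for $\mathbf{I_2}(n)$, for $\mathbf{I_2}(n)\times\mathbf{I_2}(n')$, and by computer for a list of small groups. Types $\mathbf{B_n}$ and $\mathbf{D_n}$ were settled up to an additive error of $1$, while $\mathbf{E_7}$ and $\mathbf{E_8}$ were left open. We prove the conjecture (Theorem~\ref{thm:coxeter}) by applying Lemma~\ref{lem:frame} to the cuts around unions of one or two maximal parabolic subgroups. To our knowledge this result is new.

Finally, we show that the theorem on star graphs~\cite[Theorem~3.3]{GK} is the case of a single cut (Theorem~\ref{thm:star}).

\section{Bounds from subcubes and matching cuts}

Throughout, $\Gamma$ is a non-trivial finite group with identity $e$, and $S$ is an inclusion-minimal generating set consisting of involutions. The Cayley graph $G=\Cay(\Gamma,S)$ has the edges $\{w,ws\}$ with $w\in\Gamma$ and $s\in S$. We assume that $G$ is bipartite, i.e., there is a homomorphism $\eps:\Gamma\to\{\pm1\}$ with $\eps(s)=-1$ for all $s\in S$. For $X\subseteq\Gamma$ put $\eps(X)=\sum_{w\in X}\eps(w)$. Since $\eps(tX)=-\eps(X)$ for $t\in S$, we have
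\begin{equation}\label{eq:zero}
\eps(X)=0\quad\text{whenever $tX=X$ for some $t\in S$.}
\end{equation}

We begin with the lower bound, which is not new. For completeness we repeat the averaging step of~\cite[Proposition~5.1]{GK} and Huang's argument~\cite{Huang}, the latter with the shortcut of Ben-David used in~\cite{Knuth}.

\begin{proposition}\label{prop:lower}
We have $\sigma(G)\geq\sqrt{\kappa(G)}$.
\end{proposition}
\begin{proof}
Let $d=\kappa(G)$ and $|K|>|\Gamma|/2$. The left translates of a copy of $Q_d$ cover all vertices equally often, so one of them meets $K$ in a set $K'$ with $|K'|>2^{d-1}$. Define
\[
M_0=(0),\qquad M_{i+1}=\begin{pmatrix}M_i&I\\ I&-M_i\end{pmatrix}.
\]
Up to the signs of its entries, $M_d$ is the adjacency matrix of this cube. It has trace $0$, and $M_d^2=dI$ by induction. Thus its eigenspace for $\sqrt d$ has dimension $2^{d-1}$, and therefore contains a vector $x\neq0$ supported on $K'$. If $v\in K'$ maximizes $|x_v|$, then $\sqrt d\,|x_v|=|(M_dx)_v|\leq\Delta(G[K])\,|x_v|$.
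\end{proof}

For the upper bound, let $\partial X$ be the set of edges with exactly one end in $X$. A \emph{frame} consists of a non-empty set $J\subseteq S$ of pairwise commuting generators and, for each $s\in J$, a set $X_s\subseteq\Gamma$ such that
\begin{itemize}
\item[(F1)] $\partial X_s$ is a matching,
\item[(F2)] $tX_s=X_s$ for all $t\in J\setminus\{s\}$.
\end{itemize}
The \emph{surplus} of the frame is $|\eps(\bigcap_{s\in J}X_s)|$. For instance, the $d$ half-cubes $\{x\mid x_i=1\}$ form a frame of surplus $1$ in $Q_d$. For this frame, the next proof is the construction of~\cite{CFGS}, and the set $U$ in it is the one defined by the well-known tribes function.

\begin{lemma}\label{lem:frame}
If $G$ has a frame $(X_s)_{s\in J}$ of surplus $c>0$, then $\sigma(G)=\lceil\sqrt{|J|}\rceil=\lceil\sqrt{\kappa(G)}\rceil$, and some set of $\frac{|\Gamma|}{2}+c$ vertices induces a subgraph of this maximum degree.
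\end{lemma}
\begin{proof}
Let $k=\lceil\sqrt{|J|}\rceil$ and split $J$ into $m\leq k$ non-empty blocks $B_1,\dots,B_m$ of size at most $k$. Put
\[
Y_i=\bigcap_{s\in B_i}X_s\qquad\text{and}\qquad U=Y_1\cup\dots\cup Y_m.
\]
We claim that every vertex $w$ is on at most $k$ edges of $\partial U$. If $w\in Y_i$ for some $i$, then each such edge leaves one of the sets $X_s$ with $s\in B_i$. If $w\notin U$, choose for every $i$ some $s_i\in B_i$ with $w\notin X_{s_i}$; then each such edge enters one of $X_{s_1},\dots,X_{s_m}$. In both cases the claim follows from (F1).

Now expand $\eps(U)$ by inclusion-exclusion. By (F2), an intersection of some of $Y_1,\dots,Y_m$ that omits $Y_i$ is invariant under any $t\in B_i$, so it contributes $0$ by~\eqref{eq:zero}. Hence $\eps(U)=(-1)^{m-1}\eps(Y_1\cap\dots\cap Y_m)=\pm c$.

Take the proper $2$-coloring $\eps$ of $G$ and switch the colors on $U$. The monochromatic edges are then exactly those of $\partial U$, and the color classes have sizes $\frac{|\Gamma|}{2}\pm\eps(U)$. So the larger class $K$ has $\frac{|\Gamma|}{2}+c$ vertices and $\Delta(G[K])\leq k$. Finally, the elements of $J$ commute and $S$ is minimal, so $\Cay(\langle J\rangle,J)\cong Q_{|J|}$ and $|J|\leq\kappa(G)$. With Proposition~\ref{prop:lower} we get
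\[
\sigma(G)\leq\Delta(G[K])\leq k\leq\lceil\sqrt{\kappa(G)}\rceil\leq\sigma(G).\qedhere
\]
\end{proof}

As usual, a direct product of groups is generated by the union of the generating sets of its factors.

\begin{lemma}\label{lem:product}
If $\Gamma$ and $\Gamma'$ have frames of surplus $c$ and $c'$, then $\Gamma\times\Gamma'$ has a frame of surplus $cc'$.
\end{lemma}
\begin{proof}
Given frames $(X_s)_{s\in J}$ and $(X'_s)_{s\in J'}$, take the sets $X_s\times\Gamma'$ and $\Gamma\times X'_s$, indexed by $J\sqcup J'$. Each new cut consists of vertex-disjoint copies of an old one, which gives (F1), and (F2) is immediate. The intersection of the new sets is the product of the two old intersections, so the signed counts multiply.
\end{proof}

\section{Symmetric and dihedral groups}

The Coxeter group $\mathbf{A_n}$ is the symmetric group $S_{n+1}$ with the generators $(i\ \,i{+}1)$, and $\eps$ is the usual sign. We write a permutation $w$ as the word $w(1)\cdots w(n+1)$. Then an edge swaps the entries in two consecutive positions, while left multiplication by $(i\ \,i{+}1)$ swaps the letters $i$ and $i+1$.

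\begin{lemma}\label{lem:A}
For $n\geq1$, the group $\mathbf{A_n}$ has a frame of surplus $\lceil\frac n2\rceil!$.
\end{lemma}
\begin{proof}
Let $m=\lceil\frac n2\rceil$ and call $\{1,2\},\{3,4\},\dots,\{2m-1,2m\}$ the \emph{couples}. Let $J$ consist of the $m$ corresponding transpositions. For $s=(2i{-}1\ \,2i)$, let $X_s$ be the set of words in which $2i-1$ precedes $2i$. An edge of $\partial X_s$ has to swap these two letters, which gives (F1). Swapping the letters of another couple does not move them, which gives (F2).

It remains to compute $\eps(X)$ for $X=\bigcap_{s\in J}X_s$. Cut a word $w\in X$ from the left into $m$ \emph{slots} of two positions each, leaving one position over if $n$ is even. If some slot does not hold a couple, swap the two entries of the first such slot. This preserves the order within every couple and the choice of the slot, and it reverses the sign. So these words cancel in pairs. The remaining words arise from $e$ by permuting the contents of the slots as blocks. There are $m!$ of them, and all are even, since exchanging two slots takes two transpositions. Thus $\eps(X)=m!$.
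\end{proof}

The set $X$ is the quotient considered in~\cite[Theorem~6.6]{GK}. The identity $\eps(X)=m!$ is a form of the classical fact that the Pfaffian with all entries above the diagonal equal to $1$ has value $1$, see e.g.~\cite{Stembridge}. We can now deduce the theorem of Garc\'ia-Marco and Knauer.

\begin{theorem}\label{thm:main}
Let $G$ be the Cayley graph of
\[
W=\mathbf{I_2}(2k_1+1)\times\dots\times\mathbf{I_2}(2k_i+1)\times\mathbf{A_{n_1}}\times\dots\times\mathbf{A_{n_j}}.
\]
Then $\sigma(G)=\lceil\sqrt{\kappa(G)}\rceil$, and some set of $\frac{|W|}{2}+\prod_{\ell=1}^j\lceil\frac{n_\ell}{2}\rceil!$ vertices induces a subgraph of this maximum degree.
\end{theorem}
\begin{proof}
For $p\geq3$, the Cayley graph of $\mathbf{I_2}(p)$ with its generators $s,t$ is a cycle of length $2p\geq6$. The two edges leaving the path $X_s=\{s,e,t\}$ are disjoint, so with $J=\{s\}$ we have a frame of surplus $1$. The factors $\mathbf{A_{n_\ell}}$ and $\mathbf{I_2}(1)=\mathbf{A_1}$ have the frames of Lemma~\ref{lem:A}. Now apply Lemmas~\ref{lem:product} and~\ref{lem:frame}.
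\end{proof}

\section{General Coxeter groups}

Let $(W,S)$ be any finite Coxeter system with $S\neq\emptyset$. Its defining relations have even length, so $\Cay(W,S)$ is bipartite. A word over $S$ is \emph{reduced} if no shorter word represents the same element. The \emph{diagram} of $(W,S)$ is the graph on $S$ whose edges are the non-commuting pairs. We use three textbook facts, see~\cite[Corollary~1.4.8]{BB} for the first two and~\cite[Sections~2.7 and~6.4]{Humphreys} for the third.
\begin{itemize}
\item[(C1)] Every word can be turned into a reduced word for the same element by deleting letters.
\item[(C2)] All reduced words for an element use the same set of letters.
\item[(C3)] The diagram is a forest.
\end{itemize}
For $r\in S$, let $P_r$ be the subgroup generated by $S\setminus\{r\}$. By (C1) and (C2), no reduced word for an element of $P_r$ contains $r$. In particular, $S$ is a minimal generating set and $\bigcap_{r\in S}P_r=\{e\}$. Note also that every edge of $\partial P_r$ has the form $\{w,wr\}$.

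\begin{lemma}\label{lem:commute}
Let $s,t\in S$ be distinct and $w\in W$. If $ws\in P_s$ and $wt\in P_t$, then $st=ts$.
\end{lemma}
\begin{proof}
The element $st=(ws)^{-1}(wt)$ is represented by a word without $s$ followed by a word without $t$. In this word every $t$ precedes every $s$. By (C1) we can delete letters to make it reduced. As the word $st$ is itself reduced, by (C2) one $s$ and one $t$ remain. So the resulting word is $ts$.
\end{proof}

\begin{lemma}\label{lem:W}
The group $W$ has a frame of surplus $1$.
\end{lemma}
\begin{proof}
By (C3), the diagram has a vertex $s$ of degree at most $1$. Put $s$ into $J$, let $C_s$ consist of $s$ and its neighbor if there is one, delete $C_s$, and repeat with the remaining forest. In the end the sets $C_s$ with $s\in J$ partition $S$. No two elements of $J$ are adjacent in the diagram, so they commute. Define
\[
X_s=W\setminus\bigcup_{r\in C_s}P_r.
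\]

To check (F1), consider the edges of $\partial X_s$ at a vertex $w$. If $w\notin X_s$, fix $r\in C_s$ with $w\in P_r$. Any such edge leaves $P_r$, so it is $\{w,wr\}$. If $w\in X_s$, any such edge enters $P_r$ for some $r\in C_s$, so it is $\{w,wr\}$ with $wr\in P_r$. If there were two of them, then $C_s=\{s,t\}$ with $ws\in P_s$ and $wt\in P_t$. This contradicts Lemma~\ref{lem:commute}, because $s$ and $t$ are adjacent in the diagram.

Condition (F2) holds because every $t\in J\setminus\{s\}$ lies in the subgroups $P_r$ with $r\in C_s$.

Finally, $\bigcap_{s\in J}X_s=W\setminus\bigcup_{r\in S}P_r$, and inclusion-exclusion gives
\[
\eps\Big(W\setminus\bigcup_{r\in S}P_r\Big)=\sum_{R\subseteq S}(-1)^{|R|}\,\eps\Big(\bigcap_{r\in R}P_r\Big)=(-1)^{|S|}.
\]
Indeed, for $R\neq S$ the subgroup $\bigcap_{r\in R}P_r$ contains a generator and contributes $0$ by~\eqref{eq:zero}, while for $R=S$ it is $\{e\}$.
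\end{proof}

Use Lemma~\ref{lem:A} for the factors of type $\mathbf{A}$ and Lemma~\ref{lem:W} for all others. Then Lemmas~\ref{lem:product} and~\ref{lem:frame} yield the following, which contains~\cite[Conjecture~6.10]{GK}.

\begin{theorem}\label{thm:coxeter}
The Cayley graph $G$ of any non-trivial finite Coxeter group $W$ satisfies $\sigma(G)=\lceil\sqrt{\kappa(G)}\rceil$. If $\mathbf{A_{n_1}},\dots,\mathbf{A_{n_j}}$, $j\geq0$, are the irreducible factors of $W$ of type $\mathbf A$, then some set of $\frac{|W|}{2}+\prod_{\ell=1}^j\lceil\frac{n_\ell}{2}\rceil!$ vertices induces a subgraph of this maximum degree.
\end{theorem}

For example, the diagrams of $\mathbf{E_7}$ and $\mathbf{E_8}$ both give $|J|=4$, so these two groups have sensitivity~$2$.

\section{Star graphs}

Let $SG_n$ be the \emph{star graph}, i.e., the Cayley graph of $S_n$ for the transpositions $(1\ i)$ with $2\leq i\leq n$. Its edges swap the first entry of a word with another entry. The partition obtained below is the one of~\cite[Theorem~3.3]{GK}, but we verify it without examining cycle structures or counting derangements.

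\begin{theorem}\label{thm:star}
For $n\geq2$ we have $\sigma(SG_n)=1$.
\end{theorem}
\begin{proof}
Let $X$ be the set of permutations without a fixed point in $\{2,\dots,n\}$. If $w(i)=i$ for some $i\geq2$, then only the swap with position $i$ can take $w$ into $X$. If $w\in X$, then only the swap with position $w(1)$ can take $w$ out of $X$. So $\partial X$ is a matching, and $X$ forms a frame with any one-element set $J$.

The pointwise stabilizer of $R\subseteq\{2,\dots,n\}$ contains a generator, unless $R=\{2,\dots,n\}$, in which case it is trivial. By inclusion-exclusion and~\eqref{eq:zero} we get $\eps(X)=(-1)^{n-1}$, and Lemma~\ref{lem:frame} applies.
\end{proof}

\section{Conclusions}

One lemma on matching cuts accounts for the tightness of Huang's bound in hypercubes, in all finite Coxeter groups, and in star graphs. Its proof bounds the degree in both color classes. Hence a frame of surplus $c$ also shows that the $\sigma(G)$-imbalance of $G$, in the sense of~\cite{GK}, is at least $2c$.

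The degree in Theorem~\ref{thm:coxeter} is optimal, but in general the number of vertices is not. For $\mathbf{B_3}$ we obtain $25$ of the $48$ vertices, whereas the computations in~\cite{GK} reach $34$. This leaves the following open.

\begin{question}
Let $G$ be the Cayley graph of $\mathbf{A_n}$, $\mathbf{B_n}$ or $\mathbf{D_n}$. By how much can a set inducing maximum degree $\lceil\sqrt{\kappa(G)}\rceil$ exceed half of the vertices?
\end{question}

\end{document}
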